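\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz,hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\eps{\varepsilon}
\DeclareMathOperator*{\avg}{avg}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Variation of averages over curves]{Sharp variation-norm estimates for averages over nondegenerate curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to endpoints, the pairs $(p,r)$ for which the $r$-variation of the averages over dilates of a nondegenerate curve in $\R^n$ is bounded on $L^p$. The main case is $n\ge5$ and $n<p<2n-4$, where the critical exponent is $r=2(n-1)p/(p+2)$. This exponent cannot be reached by interpolating local smoothing estimates with maximal estimates. Following Guo, Roos and Yung, we convert short variations into mixed space-time norms. We then prove the critical mixed-norm bound by combining a weighted local smoothing estimate with a Nikodym maximal estimate for the weight. The result strengthens the helical maximal theorem of Gan, Oh and Shin, which is not used in the proof.
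\end{abstract}
\maketitle

\section{Introduction}

Fix $n\ge2$ and write $I=[0,1]$. Let $\gamma\colon I\to\R^n$ be a smooth curve which is \emph{nondegenerate}, meaning that $\det(\gamma',\dots,\gamma^{(n)})$ never vanishes. Given $\chi\in C_c^\infty((0,1))$, consider the averages
\[
A_tf(x):=\int_I f(x-t\gamma(s))\chi(s)\,ds,\qquad t>0 .
\]
The operator $\sup_{t>0}|A_tf|$, known as the helical maximal function, generalizes the circular maximal function of Bourgain \cite{B86}. Gan, Oh and Shin \cite{GOS} recently proved that it is bounded on $L^p(\R^n)$ for all $p>n$. This paper is about the larger operators that measure the oscillation of $t\mapsto A_tf(x)$.

For $1\le r<\infty$ and $J\subset\R$, the $r$-variation of a family of complex numbers $(a_t)_{t\in J}$ is
\[
V^r\{a_t\colon t\in J\}:=\sup\Big(\sum_i|a_{t_i}-a_{t_{i-1}}|^r\Big)^{1/r},
\]
where the supremum runs over all finite increasing sequences in $J$. Put
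\[
r_n(p):=\max\Big\{n,\ \frac p2,\ \frac{2np}{p+4},\ \frac{2(n-1)p}{p+2}\Big\}.
\]

\begin{thm}\label{main}
Let $n\ge2$, $n<p<\infty$ and $r>r_n(p)$. Then for all Schwartz functions $f$,
\begin{equation}\label{eq:main}
\big\|V^r\{A_tf\colon t>0\}\big\|_p\le C\|f\|_p ,
\end{equation}
where $C$ depends only on $\gamma$, $\chi$, $p$ and $r$.
\end{thm}

The condition $p>n$ is already necessary for the maximal function; see \cite{KLO22,KLO23}. The condition on $r$ can be improved at most by including the endpoint.

\begin{thm}\label{sharp}
Suppose that $\gamma$ is injective and that $\chi\ge0$ does not vanish identically. Then \eqref{eq:main} is false whenever $r<r_n(p)$.
\end{thm}

For $n\ge5$ the resulting set of exponents is the pentagon in Figure~\ref{fig}. Its upper vertices are
\[
X_0=\Big(\frac1n,\frac{n+2}{2n(n-1)}\Big),\quad
X_1=\Big(\frac1{2n-4},\frac1{2n-4}\Big),\quad
X_2=\Big(\frac1{4n-4},\frac1{2n-2}\Big).
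\]
We do not decide what happens when $r=r_n(p)$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=26]
\fill[black!10] (0,0)--(.05,.1)--(.125,.125)--(.1667,.1333)--(.1667,0)--cycle;
\draw[->] (0,0)--(.2,0) node[below]{$\frac1p$};
\draw[->] (0,0)--(0,.155) node[left]{$\frac1r$};
\draw (0,0)--(.05,.1) node[above]{$X_2$}--(.125,.125) node[above]{$X_1$};
\draw[very thick] (.125,.125)--(.1667,.1333) node[above]{$X_0$};
\draw (.1667,.1333)--(.1667,0) node[below]{$\frac1n$};
\draw[dashed] (.125,.125)--(.125,0) node[below]{$\frac1{2n-4}$};
\end{tikzpicture}
\caption{The range of exponents, drawn for $n=6$.}\label{fig}
\end{figure}

\subsection{Connection with the helical maximal function}

Since $\sup_t|A_tf|\le|A_1f|+V^r\{A_tf\}$, Theorem~\ref{main} contains the maximal theorem, whose history we recall. For $n=3$, Pramanik and Seeger \cite{PS} obtained bounds for large $p$. The sharp range $p>3$ is due to Ko, Lee and Oh \cite{KLO22} and to Beltran, Guo, Hickman and Seeger \cite{BGHS}. In higher dimensions, Ko, Lee and Oh \cite{KLO23} reached $p>2n-2$. Gan, Maldague and Oh \cite{GMO} then proved the sharp local smoothing estimates for $A_t$, which give $p>\max\{n,2n-4\}$. An example of Beltran and Hickman \cite{BH} shows that local smoothing gives no more. Oh and Woo \cite{OW} went below $2n-4$, and the full range was obtained in \cite{GOS}.

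For the circle, \eqref{eq:main} is a theorem of Jones, Seeger and Wright \cite{JSW}; see also \cite{BORSS}. Variation bounds for nondegenerate curves are the subject of a recent preprint of Ghosh and Shuin \cite{GS}. We have not been able to compare our statements with those of \cite{GS}, or our proofs with those of \cite{GOS}, in detail. We claim no priority for the necessary conditions, or for any part of Theorem~\ref{main} that follows from \cite{GMO} and \cite{GOS} by standard arguments. In particular, this covers the cases $n\le4$ and $p\ge2n-4$. Our contribution is to reach the edge $X_0X_1$. We explain below why such arguments cannot do so.

\subsection{Outline of the proof}

We use the scheme by which Guo, Roos and Yung \cite{GRY} obtained sharp variational bounds for Stein--Wainger operators. It starts from the usual splitting into long and short variations \cite{JSW}:
\begin{align*}
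V^r\{A_tf\colon t>0\}&\lesssim V^r\{A_{2^k}f\colon k\in\Z\}+S_rf,\\
S_rf&:=\Big(\sum_{k\in\Z}V^r\{A_{2^kt}f\colon 1\le t\le2\}^r\Big)^{1/r}.
\end{align*}
Theorem~\ref{main} is therefore a consequence of two propositions.

\begin{prop}\label{long}
If $1<p<\infty$ and $r>2$, then $\|V^r\{A_{2^k}f\colon k\in\Z\}\|_p\lesssim\|f\|_p$.
\end{prop}

\begin{prop}\label{short}
If $n<p<\infty$ and $r>r_n(p)$, then $\|S_rf\|_p\lesssim\|f\|_p$.
\end{prop}

Let $P_\lambda$ be the Fourier multiplier with symbol $\beta(\xi/\lambda)$, where $\beta$ is any smooth function supported in $\{1/2\le|\xi|\le2\}$. The idea taken from \cite{GRY} is as follows. By an inequality of Plancherel--P\'olya type, a short variation of $A_tP_\lambda f$ is controlled by $\lambda^{1/r}$ times an $L^r$ norm in $t$. It is enough to bound this norm at the critical exponents with a loss of $\lambda^\eps$, because interpolation with a local smoothing estimate turns the loss into a gain. In our problem the critical bound is the following one, which may be of interest in itself.

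\begin{thm}\label{mixed}
Let $n\ge5$ and $r_0=\frac{2n(n-1)}{n+2}$. For all $\lambda\ge1$ and $\eps>0$,
\[
\Big\|\Big(\lambda\int_1^2|A_tP_\lambda f|^{r_0}\,dt\Big)^{1/r_0}\Big\|_{L^n(\R^n)}\lesssim_\eps\lambda^{\eps}\|f\|_{L^n(\R^n)} .
\]
\end{thm}

To compare this with earlier estimates, suppose that $\lambda^{1/r}A_tP_\lambda$ maps $L^p$ to $L^p_xL^r_t$ with norm $O(\lambda^{-\delta})$. If $r=p$, the example in \cite{BH} forces
\begin{equation}\label{eq:barrier}
\delta\le\frac1{2n}-\frac{n-2}{nr}.
\end{equation}
If $r=\infty$, the Knapp example and the optimality of the fixed-time Sobolev estimates (see \cite{KLO23}) force $\delta\le\min\{\frac1n-\frac1p,\frac1p\}$, so \eqref{eq:barrier} holds again. Condition \eqref{eq:barrier} is preserved by interpolation and by the inequalities of H\"older and Bernstein in $t$. It allows $\delta\ge0$ only if $r\ge2n-4$. But $r_0<2n-4$, and $r_n(p)<2n-4$ for all $n<p<2n-4$.

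To prove Theorem~\ref{mixed} we write $A_tP_\lambda f$ as a sum of few terms of the form $F=\int f_s(x-t\gamma(s))\,ds$, where $f_s$ is a frequency projection of $f$. To each term we attach a weight $Q$, which is a smoothed version of $\int|f_s|^2(x-t\gamma(s))\,ds$. Then we use
\[
\int|F|^r\,dt\le\Big(\sup_tQ\Big)^{\frac r2-2}\int|F|^rQ^{2-\frac r2}\,dt .
\]
The supremum is a Nikodym maximal function, which we bound in $L^{n+1}$. The last integral is bounded in $L^1$ by a weighted local smoothing estimate.

Several devices in these two steps come from earlier work. The orthogonality argument with power sums is of C\'ordoba--Fefferman type; see \cite{GGPRY}. The replacement of a cone by a thin slice is from \cite{PS} and \cite{GWZ}. Lemma~\ref{envelope} and the induction around it adapt the wave envelope method of Guth, Wang and Zhang \cite{GWZ}, and the idea of running that method on higher powers is from \cite{GMO}. The weight $Q$ plays the role of the multiplicity in refined decoupling \cite{GIOW}. Bounding a maximal operator by a power of its own norm goes back to Nagel, Stein and Wainger \cite{NSW}.

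\medskip
\noindent{\bf Organization of the paper.} Section~\ref{sec:pre} collects the results we quote and two elementary lemmas. Section~\ref{sec:var} proves Propositions~\ref{long} and~\ref{short}, assuming Theorem~\ref{mixed}. Section~\ref{sec:ex} contains the counterexamples. The remaining sections prove Theorem~\ref{mixed}. Section~\ref{sec:orth} establishes an orthogonality lemma, which leads to the Nikodym estimate in Section~\ref{sec:nik} and to the weighted estimate in Section~\ref{sec:wls}.

\medskip
\noindent{\bf Notation.} Implicit constants may depend on $\gamma$, the cutoffs, the exponents and $\eps$, but never on $\lambda$. The \emph{spectrum} of a function is the support of its Fourier transform. A \emph{bump function adapted to a norm} is supported in a fixed multiple of the unit ball of that norm, and its derivatives of each order along vectors of that ball are $O(1)$. We fix $\phi\in C_c^\infty((-2,2))$ with $\phi=1$ on $[-1,1]$.

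\section{Prerequisites}\label{sec:pre}

\subsection{Three known estimates}

The first is a consequence of L\'epingle's inequality; see \cite[Theorem 1.1 and Lemma 2.1]{JSW}.

\begin{prop}[Jones, Seeger and Wright]\label{JSW}
Let $\mu$ be a compactly supported finite measure on $\R^n$ with $|\widehat\mu(\xi)|\lesssim|\xi|^{-a}$ for some $a>0$, and let $\mu_t$ be its image under $x\mapsto tx$. Then $\|V^r\{f*\mu_{2^k}\colon k\in\Z\}\|_p\lesssim\|f\|_p$ for $1<p<\infty$ and $r>2$.
\end{prop}

The second is the frequency-localized form of \cite[Theorem 1.1]{GMO}.

\begin{prop}[Gan, Maldague and Oh]\label{GMO}
Let $2\le p<\infty$ and
\[
\alpha<\alpha(p):=\min\Big\{\frac1n,\ \frac1n\Big(\frac12+\frac2p\Big),\ \frac2p\Big\}.
\]
Then $\|A_tP_\lambda f\|_{L^p(\R^n\times[1,2])}\lesssim\lambda^{-\alpha}\|f\|_p$ for $\lambda\ge1$.
\end{prop}

The third is a vector-valued form of a theorem of Seeger. It is proved in \cite[Proposition 4.2]{GRY}.

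\begin{prop}\label{Seeger}
Let $m_t$, $1\le t\le2$, be multipliers supported in $\{1/2\le|\xi|\le2\}$ whose derivatives of order at most $n+1$ are bounded by $B$. Let $2\le p<\infty$, and assume that $\|m_t(D)f\|_{L^q_xL^2_t}\le A\|f\|_q$ for $q=2$ and $q=p$. Then
\[
\Big\|\Big(\sum_{j\in\Z}\int_1^2|m_t(2^{-j}D)f|^2\,dt\Big)^{1/2}\Big\|_p\lesssim A\,\big(\log(2+B/A)\big)^{\frac12-\frac1p}\|f\|_p .
\]
\end{prop}

\subsection{An inequality of Plancherel--P\'olya type}

We use the following local substitute for \cite[Proposition 2.2]{GRY}; see also \cite{JSW}.

\begin{lem}\label{PP}
For $F\in C^1([1,2])$, $\lambda\ge1$ and $1\le r<\infty$,
\[
V^r\{F(t)\colon1\le t\le2\}\lesssim\lambda^{1/r}\big(\|F\|_r+\lambda^{-1}\|F'\|_r\big).
\]
\end{lem}

\begin{proof}
Cut $[1,2]$ into intervals $J$ of length $\simeq1/\lambda$. An increasing sequence enters and leaves each $J$ at most once. Hence the $r$-th power of the variation is $\lesssim\sum_J(\sup_J|F|+\int_J|F'|)^r$. Now use $\sup_J|F|\le|J|^{-1}\int_J|F|+\int_J|F'|$ and H\"older's inequality.
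\end{proof}

\subsection{A sublevel set estimate}

\begin{lem}\label{sublevel}
Let $u\in C^{d+1}(I)$ be real, with $\max_{0\le i\le d}|u^{(i)}(s)|\ge\kappa\|u\|_{C^{d+1}}$ for all $s\in I$. If $L>0$, $A\ge1$ and $0<\ell\le1$, then
\[
\Big|\Big\{s\in I\colon|u(s)|\le AL,\ \max_{1\le i\le d}\ell^i|u^{(i)}(s)|\ge L\Big\}\Big|\lesssim_{d,\kappa}A\ell .
\]
\end{lem}

\begin{proof}
Recall the classical fact that $|\{|u|\le a\}|\lesssim(a/b)^{1/i}$ on any interval where $|u^{(i)}|\ge b$. Normalize $\|u\|_{C^{d+1}}=1$. Split $I$ into $O(1)$ intervals, on each of which $|u^{(l)}|\ge\kappa/2$ for some $0\le l\le d$. Fix such an interval, and consider the part of our set in it where $\ell^i|u^{(i)}|\ge L$ for a given $i$. It is empty unless $L\le\ell^i$.

If $l>i$, then by Rolle's theorem $\{\ell^i|u^{(i)}|\ge L\}$ consists of $O(1)$ intervals, and each contributes $O(A^{1/i}\ell)$. If $1\le l\le i$, the measure is $\lesssim(AL)^{1/l}\le A\ell$. If $l=0$, the set is empty unless $\kappa/2\le AL\le A\ell$, and then the claim is trivial.
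\end{proof}

Write $\Gamma(s)=(\gamma(s),1)$. The vectors $\Gamma(s),\dots,\Gamma^{(n)}(s)$ form a basis of $\R^{n+1}$. So the lemma applies, with a uniform $\kappa$, to $u=\zeta\cdot\Gamma$ with $d=n$ and to $u=\xi\cdot\gamma'$ with $d=n-1$. We also record a consequence of Taylor's formula: if $|s-s'|\le\ell\le1$ and $1\le i\le n$, then
\begin{equation}\label{eq:taylor}
\gamma(s')-\gamma(s)\ \text{ and }\ \ell^i\gamma^{(i)}(s')\quad\text{have the form}\quad\sum_{l=1}^nO(\ell^l)\,\gamma^{(l)}(s).
\end{equation}

\section{Long and short variation estimates}\label{sec:var}

Let $\mu$ be the image of $\chi(s)\,ds$ under $\gamma$, so that $A_tf=f*\mu_t$. Van der Corput's lemma gives $|\widehat\mu(\xi)|\lesssim|\xi|^{-1/n}$. Thus Proposition~\ref{long} follows from Proposition~\ref{JSW}.

We turn to Proposition~\ref{short}. Since $S_rf$ decreases with $r$, we may take $r$ as close to $r_n(p)$ as we like. Note that $r>2$. Choose $\beta$ with $\sum_{\lambda\in2^\Z}\beta(\xi/\lambda)=1$ for $\xi\neq0$. Then $S_rf\le\sum_\lambda S_{r,\lambda}f$, where
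\[
S_{r,\lambda}f:=\Big(\sum_kV^r\{A_{2^kt}P_{2^{-k}\lambda}f\colon1\le t\le2\}^r\Big)^{1/r}.
\]
If $\lambda\le1$, then $|\partial_tA_{2^kt}P_{2^{-k}\lambda}f|$ is at most $C\lambda$ times the Hardy--Littlewood maximal function of $P_{2^{-k}\lambda}f$. The Fefferman--Stein and Littlewood--Paley inequalities give $\|S_{r,\lambda}f\|_p\lesssim\lambda\|f\|_p$, which is summable.

For $\lambda>1$ put
\[
G_{r,\lambda}f:=\Big(\sum_k\int_1^2|A_{2^kt}P_{2^{-k}\lambda}f|^r\,dt\Big)^{1/r}.
\]
The operator $\lambda^{-1}\partial_tA_{2^kt}P_{2^{-k}\lambda}$ is a sum of $n$ operators of the same form as $A_{2^kt}P_{2^{-k}\lambda}$, with $\chi\gamma_l$ and $-i\xi_l\beta(\xi)$ in place of $\chi$ and $\beta$. By Lemma~\ref{PP}, it suffices to show that for arbitrary $\chi$ and $\beta$,
\begin{equation}\label{eq:G}
\|G_{r,\lambda}f\|_p\lesssim\lambda^{-\frac1r-\delta}\|f\|_p\qquad\text{for some }\delta>0 .
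\end{equation}
We will use that the $p$-th powers of the $L^p$ norms of the Littlewood--Paley pieces of $f$ add up to $O(\|f\|_p^p)$ when $p\ge2$.

\subsection{The case $p>\max\{n,2n-4\}$}

Here $r_n(p)=1/\alpha(p)<p$, so we may assume $r<p$. Fix $\alpha$ with $1/r<\alpha<\alpha(p)$. Rescaling Proposition~\ref{GMO} and summing in $k$ gives $\|G_{p,\lambda}f\|_p\lesssim\lambda^{-\alpha}\|f\|_p$.

Next apply Proposition~\ref{Seeger} to $m_t(\xi)=\widehat\mu(t\lambda\xi)\beta(\xi)$. We may take $B\simeq\lambda^{n+1}$ and, as $\alpha<1/n$, $A\simeq\lambda^{-\alpha}$. This gives $\|G_{2,\lambda}f\|_p\lesssim\lambda^{-\alpha}\log(2+\lambda)\|f\|_p$. Since $2<r<p$, H\"older's inequality yields \eqref{eq:G}.

\subsection{The case $n<p\le2n-4$}

Here $n\ge5$ and $r>r_n(p)=\frac{2(n-1)p}{p+2}\ge p$. Consider the norm of
\[
\lambda^{1/r}A_tP_\lambda\colon L^p(\R^n)\to L^p(\R^n;L^r([1,2]))
\]
as a function of $(1/p,1/r)$. It is $O(\lambda^\eps)$ at $X_0$ by Theorem~\ref{mixed}. By Proposition~\ref{GMO} it is $O(\lambda^\eps)$ at $X_1$, and it is bounded by a negative power of $\lambda$ at $Y=(\frac1{4n-4},\frac1{4n-4})$.

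The points $X_0$ and $X_1$ lie on the line $\frac{n-1}r=\frac12+\frac1p$. The point $Y$ lies below this line and to the left of $X_1$. So if $r$ is slightly larger than $r_n(p)$, then $(1/p,1/r)$ is a convex combination of $X_0,X_1,Y$ with positive weight on $Y$. By complex interpolation the norm is $O(\lambda^{-\delta})$ for some $\delta>0$. Since $\ell^p\subset\ell^r$, rescaling and summing $p$-th powers in $k$ gives \eqref{eq:G}. This proves Proposition~\ref{short}, given Theorem~\ref{mixed}.

\section{Counterexamples: The proof of Theorem~\ref{sharp}}\label{sec:ex}

The examples are variants of those known for local smoothing \cite{KLO23,BH}. Assume \eqref{eq:main}. Splitting the $t$-axis into progressions of step $\pi/\lambda$, we obtain for $0<L<1/2$
\begin{equation}\label{eq:diff}
\Big\|\Big(\lambda\int_{|t-1|\le L}|A_{t+\pi/\lambda}f-A_tf|^r\,dt\Big)^{1/r}\Big\|_p\lesssim\|f\|_p .
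\end{equation}

The determinant of $\gamma,\gamma',\dots,\gamma^{(n-1)}$ does not vanish identically on any interval. Otherwise, on some subinterval $\gamma$ would solve a scalar linear differential equation of order less than $n$, and so would lie in a hyperplane. Hence there is a compact interval $J$ on which $\chi>0$, and a smooth map $\xi\colon J\to\R^n$, with
\[
\xi(\theta)\cdot\gamma(\theta)=1,\qquad\xi(\theta)\cdot\gamma^{(i)}(\theta)=0\quad(1\le i\le n-1).
\]
In particular $\gamma$ and $\gamma'$ are linearly independent on $J$.

Let $L_0$ and $\kappa$ be small constants, let $\delta\le L\le L_0$ with $\delta\to0$, and set $\lambda=\kappa\delta^{-n}$. For $\theta\in J$ choose a smooth $b_\theta$ with values in $[0,1]$, which equals $1$ on the $2\delta$-neighborhood of the segment $\{-u\gamma(\theta)\colon|u-1|\le3L\}$ and vanishes outside its $3\delta$-neighborhood. Put $f_\theta(y)=e^{i\lambda\xi(\theta)\cdot y}b_\theta(y)$, and let $U_\theta$ be the $\delta$-neighborhood of $\{u\gamma(\theta)\colon|u|\le L\}$.

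Let $x\in U_\theta$ and $|t-1|\le2L$. Then $b_\theta(x-t\gamma(s))=1$ when $|s-\theta|\ll\delta$. Conversely, if $b_\theta(x-t\gamma(s))\ne0$, then $s$ is close to $\theta$ by injectivity, and so $|s-\theta|\lesssim\delta$ by the independence of $\gamma$ and $\gamma'$. For such $s$ we have $\lambda\xi(\theta)\cdot(\gamma(s)-\gamma(\theta))=O(\kappa)$. Therefore
\[
\operatorname{Re}\big(e^{-i\lambda(\xi(\theta)\cdot x-t)}A_tf_\theta(x)\big)\gtrsim\delta ,
\]
and consequently
\[
|A_{t+\pi/\lambda}f_\theta(x)-A_tf_\theta(x)|\gtrsim\delta\qquad(x\in U_\theta,\ |t-1|\le L).
\]

Take first $f=f_\theta$ and $L=L_0$. Then \eqref{eq:diff} gives $\lambda^{1/r}\delta\lesssim1$, so $r\ge n$.

Take next $f=\sum\pm f_\theta$, summed over a maximal $\delta$-separated subset of $J$. The supports have bounded overlap, so $\|f\|_p^p\lesssim L\delta^{n-2}$. Every $U_\theta$ contains the ball $B(0,\delta)$. Averaging \eqref{eq:diff} over the signs, with the inequalities of Minkowski and Khintchine, we get
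\[
(L\delta^{-n})^{1/r}\,\delta^{1/2}\,\delta^{n/p}\lesssim(L\delta^{n-2})^{1/p}.
\]
The choice $L=L_0$ gives $r\ge\frac{2np}{p+4}$. The choice $L=\delta$ gives $r\ge\frac{2(n-1)p}{p+2}$.

Finally, fix $\theta\in J$ and a linear map $\Pi\colon\R^n\to\R^2$ for which $\Pi\gamma(\theta)$ and $\Pi\gamma'(\theta)$ are independent. Near $-\gamma(\theta)$ there is a smooth function $u(y)$, depending only on $\Pi y$, with $u(-t\gamma(s))=t$ for $(t,s)$ near $(1,\theta)$. Let $f=e^{i\lambda u}b$, where $b\ge0$ is a fixed cutoff with small support which equals $1$ near $-\gamma(\theta)$. If $|x|$, $|t-1|$ and $\lambda|\Pi x|$ are smaller than a suitable constant, then $\operatorname{Re}(e^{-i\lambda t}A_tf(x))\gtrsim1$. So \eqref{eq:diff} gives $\lambda^{1/r-2/p}\lesssim1$, that is, $r\ge p/2$. \qed

\section{Orthogonality on short arcs}\label{sec:orth}

From now on $\eps>0$ is small, $\lambda$ is large in terms of $\eps$, and
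\[
K\simeq\lambda^\eps\ \text{ is a power of }2,\qquad R:=K^{n(n+1)} .
\]
We write $X\lessapprox Y$ if $X\lesssim K^{C}Y$ with $C$ depending only on $n$. Constants in $\lesssim$ do not depend on $K$.

\subsection{Localization of the derivatives of the phase}

Let $z(s,\xi)=(\xi\cdot\gamma^{(i)}(s))_{i=1}^n$, so that $|z(s,\xi)|\simeq|\xi|$. For $z\in\R^n$ and $0<\ell\le1$ define
\[
\Lambda_z(\ell):=\max\{1,|z_1|\ell,\dots,|z_n|\ell^n\},\qquad b_i(z):=\inf_{0<\ell\le1}\ell^{-i}\Lambda_z(\ell).
\]
Then $\max\{1,|z_i|\}\le b_i(z)\le\max\{1,|z|\}$. If $|z_i'-z_i|\le b_i(z)/2$ for all $i$, then $|\Lambda_{z'}-\Lambda_z|\le\Lambda_z/2$, and hence $b_i(z')\simeq b_i(z)$. So the boxes
\[
\Omega(c):=\{z\colon|z_i-c_i|\le b_i(c)/R\text{ for }1\le i\le n\}
\]
are the unit balls of a slowly varying metric. By \cite[Lemma 1.4.9 and Theorem 1.4.10]{H}, there is a partition of unity $\sum_ca_c=1$ on $\R^n$, subordinate to a boundedly overlapping family of these boxes, with
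\begin{equation}\label{eq:ac}
|\partial^\alpha a_c|\lesssim_\alpha\prod_i(R/b_i(c))^{\alpha_i}.
\end{equation}
The boxes that meet $\{|z|\simeq\lambda\}$ have $|c|\simeq\lambda$. Their number is
\[
\lesssim\int_{|z|\lesssim\lambda}\prod_i\frac R{\max\{1,|z_i|\}}\,dz\lesssim(R\log\lambda)^n\lessapprox1 .
\]

Fix one of these boxes, and write $\Lambda=\Lambda_c$ and $b_i=b_i(c)$. For $s\in I$ let $w_s$ be the function of integral one on $\R^n$ which is proportional to $(1+|u|)^{-n-1}$ at the point $\sum_iu_i(R/b_i)\gamma^{(i)}(s)$. By \eqref{eq:ac}, the kernel of $a_c(z(s,D))$ is $O(w_s)$.

\subsection{The weights}

Let $(f_s)_{s\in I}$ be a measurable family, bounded in the Schwartz space, such that the spectrum of $f_s$ lies in $\{\xi\colon z(s,\xi)\in\Omega(c)\}$. Fix a Schwartz function $\eta$ with spectrum in $[-1,1]$ and $|\eta|\ge1$ on $[1,2]$. For $(x,t)\in\R^{n+1}$ set
\begin{align*}
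F_s(x,t)&:=\eta(t)f_s(x-t\gamma(s)),\\
Q_s(x,t)&:=(1+|t|)^{-2}(|f_s|^2*w_s)(x-t\gamma(s)).
\end{align*}
Every $\zeta$ in the spectrum of $F_s$ satisfies
\begin{equation}\label{eq:spec}
|\zeta\cdot\Gamma(s)|\le1,\qquad|\zeta\cdot\Gamma^{(i)}(s)-c_i|\le b_i/R\quad(1\le i\le n).
\end{equation}
The spectrum of $|f_s|^2$ lies in $\{\xi\colon|z_i(s,\xi)|\le2b_i/R\text{ for all }i\}$. Hence $|f_s|^2\lesssim|f_s|^2*w_s$, and so $|F_s|^2\lesssim Q_s$.

For an interval $\tau\subset I$, let $F_\tau$ and $Q_\tau$ be the averages of $F_s$ and $Q_s$ over $s\in\tau$. For integers $m\ge1$ put
\[
H^m_\tau:=|F_\tau|^{2m}Q_\tau^{1-m}.
\]
Either $Q_\tau>0$ everywhere, or $F_\tau$ and $Q_\tau$ vanish identically. In the second case we put $H^m_\tau=0$ and disregard $\tau$. Since $|F_\tau|^2\lesssim Q_\tau$,
\begin{equation}\label{eq:mono}
H^m_\tau\lesssim H^{m'}_\tau\qquad(1\le m'\le m\le n).
\end{equation}

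Let $\ell_k=K^{-k}$, and let $\D_k$ be the set of dyadic subintervals of $I$ of length $\ell_k$. For $\tau\in\D_k$ we write $\avg_{\tau'\subset\tau}$ for the mean over the $K$ intervals of $\D_{k+1}$ inside $\tau$. By the Cauchy--Schwarz and H\"older inequalities,
\begin{equation}\label{eq:holder}
H_\tau^m\le\Big(\avg_{\tau'\subset\tau}|F_{\tau'}|^2\Big)^mQ_\tau^{1-m}\le\avg_{\tau'\subset\tau}H^m_{\tau'}=:\bar H^m_\tau .
\end{equation}

For an interval $\sigma\subset I$ with left endpoint $s_\sigma$ and length $\ell$, define
\[
v_i(\sigma):=\Lambda(\ell)^{-1}\ell^i\,\Gamma^{(i)}(s_\sigma),\qquad0\le i\le n .
\]
Suppose that $\Lambda(\ell)\ge R$ and $s\in\sigma$. By \eqref{eq:taylor} and the inequality $b_l\ell^l\le\Lambda(\ell)$, the vector $Rv_i(\sigma)$ is a combination of $\Gamma(s)$ and the vectors $(R/b_l)\Gamma^{(l)}(s)$, $1\le l\le n$, with bounded coefficients. Therefore, for $\tau\subset\sigma$ and $Z,y\in\R^{n+1}$,
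\begin{equation}\label{eq:temper}
Q_\tau\Big(Z+R\sum_{i=0}^ny_iv_i(\sigma)\Big)\lesssim(1+|y|)^{n+3}Q_\tau(Z).
\end{equation}
Exchanging the two points shows that the same holds for $1/Q_\tau$.

\subsection{Good scales}

Let $k_*$ be the least $k$ with $\Lambda(\ell_k)=1$; then $k_*\lesssim1/\eps$. For $0\le k<k_*$ choose $j_k\in\{1,\dots,n\}$ with $\Lambda(\ell_k)=|c_{j_k}|\ell_k^{j_k}$. The sequence $j_k$ is nonincreasing. Also $\Lambda(\ell_{k+1})\ge K^{-j_k}\Lambda(\ell_k)$ and $\Lambda(1)\simeq\lambda$, so
\begin{equation}\label{eq:product}
\prod_{k<k_*}K^{-j_k}\lesssim\lambda^{-1}.
\end{equation}

Put $c_0=1$. Call $k<k_*$ \emph{good} if $\ell_k\le R^{-2}$ and $|c_i|\ell_k^i\le R^{-2}\Lambda(\ell_k)$ for all $i\in\{0,\dots,n\}$ other than $j_k$. Otherwise call $k$ \emph{bad}. The ratio of two nonzero terms $|c_i|\ell_k^i$ changes by a fixed nontrivial power of $K$ from each $k$ to the next. Hence \emph{the number of bad $k$ is bounded in terms of $n$ alone}.

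Let $k$ be good, $j=j_k$ and $\ell_k\le\ell\le K^n\ell_k$. Then $\ell\le R^{-1}$, and $|c_i|\ell^i\le R^{-1}\Lambda(\ell)$ for $i\ne j$. In particular $\Lambda(\ell)\ge R$. By \eqref{eq:spec}, every $\zeta$ in the spectrum of $F_s$ satisfies
\begin{equation}\label{eq:dominant}
\Lambda(\ell)^{-1}\ell^i\,\zeta\cdot\Gamma^{(i)}(s)=\operatorname{sgn}(c_j)\,\delta_{ij}+O(R^{-1}),\qquad0\le i\le n .
\end{equation}

\begin{lem}\label{orth}
Let $k$ be good, $j=j_k$ and $1\le\nu\le j$. Let $\sigma$ be a dyadic interval with $\ell_k\le|\sigma|\le K^n\ell_k$. Put $N=|\sigma|/\ell_{k+1}$ and
\[
V(y):=N^n\sum_{e=1}^\nu y_e\,v_{j-e}(\sigma),\qquad y\in\R^\nu .
\]
Let $\omega$ be a positive function of polynomial growth with $\omega(Z+V(y))\lesssim(1+|y|)^C\omega(Z)$ for some constant $C$. Then for all $\tau_1,\dots,\tau_\nu\in\D_k$ contained in $\sigma$, not necessarily distinct,
\[
\int\prod_{l=1}^\nu|F_{\tau_l}|^2\,\omega\lesssim K^{-\nu}\int\prod_{l=1}^\nu\Big(\avg_{\tau'\subset\tau_l}|F_{\tau'}|^2\Big)\,\omega .
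\]
The integrals are over $\R^{n+1}$. If $\nu<j$, the same statement holds on each hyperplane $\R^n\times\{t\}$.
\end{lem}

Since $N^n\le R$, estimate \eqref{eq:temper} shows that products of powers of the $Q_{\tau_l}$ are admissible weights.

\begin{proof}
Let $\Psi\ge0$ be a Schwartz function on $\R^\nu$ with integral one and spectrum in the unit ball. We replace $\omega$ by the comparable weight $\tilde\omega(Z)=\int\omega(Z-V(y))\Psi(y)\,dy$. If $\nu<j$, then $V(y)$ has no $t$-component, so the whole argument can be carried out in a hyperplane.

Write $\prod_lF_{\tau_l}=K^{-\nu}\sum_TF_T$, where $T=(\tau_1',\dots,\tau_\nu')$ runs over the tuples of intervals in $\D_{k+1}$ with $\tau'_l\subset\tau_l$, and $F_T=\prod_lF_{\tau_l'}$. It suffices to show that for each $T$ there are $O(1)$ tuples $T'$ with $\int F_T\overline{F_{T'}}\tilde\omega\ne0$. Indeed, the left hand side is then $\lesssim K^{-2\nu}\sum_T\int|F_T|^2\omega$, which is the claim.

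If the integral is nonzero, then $\int(F_T\overline{F_{T'}})(Z+V(y))\Psi(y)\,dy$ does not vanish identically in $Z$. So there are points $s_l$, $s_l'$ in the intervals of $T$, $T'$, and frequencies $\zeta_l$, $\zeta_l'$ in the spectra of $F_{s_l}$, $F_{s_l'}$, such that
\[
\sum_l(\zeta_l-\zeta_l')\cdot v_{j-e}(\sigma)=O(N^{-n}),\qquad1\le e\le\nu .
\]
Put $\ell=|\sigma|$ and $\theta_l=(s_\sigma-s_l)/\ell$, and define $\theta_l'$ in the same way. Expand $\Gamma^{(j-e)}(s_\sigma)$ about $s_l$ and use \eqref{eq:dominant}. Since $\Lambda(\ell)\gtrsim\lambda\ell^n$, the Taylor remainder contributes $O(\lambda\ell^{n+1}/\Lambda(\ell))=O(R^{-1})$. Thus
\[
\zeta_l\cdot v_{j-e}(\sigma)=\operatorname{sgn}(c_j)\,\theta_l^e/e!+O(R^{-1}).
\]
It follows that $\sum_l\theta_l^e-\sum_l(\theta_l')^e=O(N^{-n})$ for $1\le e\le\nu$. By Newton's identities, the coefficients of the polynomials $\prod_l(X-\theta_l)$ and $\prod_l(X-\theta_l')$ differ by $O(N^{-n})$. Evaluating at $X=\theta'_i$ and using $\nu\le n$, we see that each $\theta_i'$ is within $O(1/N)$ of some $\theta_l$. So each $s_i'$ is within $O(\ell_{k+1})$ of some $s_l$, which leaves $O(1)$ choices for $T'$.
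\end{proof}

\section{A Nikodym maximal estimate}\label{sec:nik}

For a function $g(x,s)=g_s(x)$ on $\R^n\times I$ define
\[
\mathcal Ng(x,t):=\int_Ig_s(x-t\gamma(s))\,ds,\qquad\mathcal Mg(x):=\sup_{t\in\R}\frac{|\mathcal Ng(x,t)|}{(1+|t|)^2}.
\]

\begin{prop}\label{nikodym}
Let $\lambda\ge1$ and $g\in L^1\cap L^\infty(\R^n\times I)$. If every $g_s$ has spectrum in $\{|\xi|\le\lambda\}$, then for all $\eps>0$,
\[
\int_{\R^n}(\mathcal Mg)^{n+1}\lesssim_\eps\lambda^\eps\|g\|_1\|g\|_\infty^n .
\]
\end{prop}

\begin{proof}
Let $B=B(\lambda)$ be the best constant in
\[
\Big\|\sup_{1\le t\le2}|\mathcal Ng|\Big\|_{n+1}\le B\|g\|_1^{1/(n+1)}
\]
for such $g$ with $\|g\|_\infty\le1$. The function $t\mapsto\eta(t)\mathcal Ng(x,t)$ has spectrum in $[-C\lambda,C\lambda]$, so Bernstein's inequality gives the a priori bound $B(\lambda)^{n+1}\lesssim\lambda$. Translating $t$ by $t_0$ amounts to translating each $g_s$ by $t_0\gamma(s)$. Summing over unit intervals in $t$, we get
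\begin{equation}\label{eq:MB}
\|\mathcal Mg\|_{n+1}\lesssim B\|g\|_1^{1/(n+1)}.
\end{equation}
So it is enough to show that $B\lesssim\lambda^{C\eps}$.

Decompose $g$ in the $x$-variable into Littlewood--Paley pieces. The frequencies below a constant depending on $\eps$ are handled by the a priori bound. For each remaining dyadic $\lambda'\le2\lambda$, apply Section~\ref{sec:orth} with $\lambda'$ in place of $\lambda$ to
\[
f_s=a_c(z(s,D))P_{\lambda'}g_s .
\]
There are $O(\lambda^{C\eps})$ pairs $(\lambda',c)$. The estimate for one pair will not use the spectrum of $g$. By Fatou's lemma we may therefore truncate $g$ to a compact set, so that $(f_s)$ is bounded in the Schwartz space. We have $\|f_s\|_\infty\lesssim1$ and $\int\|f_s\|_2^2\,ds\lesssim\|g\|_1$.

Let $k$ be good, $j=j_k$ and $\tau\in\D_k$. Use Lemma~\ref{orth} with $\sigma=\tau$, $\nu=j$ and $\omega=Q_\tau^{1-j}$, and then \eqref{eq:holder}. This gives
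\[
\int H_\tau^j\lesssim K^{-j}\int\bar H^j_\tau .
\]
For bad $k$ the same holds with an extra factor $K^n$, by \eqref{eq:holder}. We iterate, using \eqref{eq:mono} to pass from $n$ to $j_0$, from $j_k$ to $j_{k+1}$, and finally to $1$. By \eqref{eq:product},
\[
\lambda'\int H_I^n\lessapprox\avg_{\tau\in\D_{k_*}}\int|F_\tau|^2\lesssim\|g\|_1 .
\]

Next, $\sup_tQ_I=\mathcal Mq$, where $q_s=|f_s|^2*w_s$. Here $\|q\|_\infty\lesssim1$ and $\|q\|_1\lesssim\|g\|_1$. The spectrum of $q_s$ lies in a ball of radius $O(\lambda'/R)\le\lambda$, so \eqref{eq:MB} applies to $q$. By Bernstein's inequality in $t$,
\[
\sup_t|F_I|^{2n}\lesssim\lambda'\int|F_I|^{2n}\,dt\le(\mathcal Mq)^{n-1}\,\lambda'\int H_I^n\,dt .
\]
H\"older's inequality in $x$ now gives
\begin{align*}
\int\sup_t|F_I|^{n+1}&\lesssim\Big(\lambda'\int H^n_I\Big)^{\frac{n+1}{2n}}\Big(\int(\mathcal Mq)^{n+1}\Big)^{\frac{n-1}{2n}}\\
&\lessapprox B^{\frac{(n+1)(n-1)}{2n}}\|g\|_1 .
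\end{align*}
Adding the pieces, we find $B\lesssim\lambda^{C\eps}(1+B^{\frac{n-1}{2n}})$. Since $B$ is finite, $B\lesssim\lambda^{2C\eps}$.
\end{proof}

\section{A weighted local smoothing estimate: The proof of Theorem~\ref{mixed}}\label{sec:wls}

In this section $n\ge5$, and $f$ is compactly supported with $\|f\|_\infty\le1$. We will prove that
\begin{equation}\label{eq:goal}
\int\Big(\lambda\int_1^2|A_tP_\lambda f|^{r_0}\,dt\Big)^{n/r_0}dx\lessapprox\|f\|_2^2 .
\end{equation}
This implies Theorem~\ref{mixed}. Indeed, it shows that the sublinear operator in the theorem has restricted strong type $(n,n)$ with constant $O(\lambda^{C\eps})$. The kernel of $A_tP_\lambda$ is $O(\lambda^n(1+|x|)^{-n-1})$, so that operator also has norm $O(\lambda^{n+1})$ on $L^1$ and on $L^\infty$. The latter bound disposes of bounded $\lambda$. For large $\lambda$, interpolate with $L^\infty$ to get a strong type bound at an exponent slightly above $n$, and then with $L^1$ to return to $n$. This costs an arbitrarily small power of $\lambda$.

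\subsection{Removing the nonstationary part}

For $h=2^l\lambda^{1/n}$, $l\ge0$, put $\Phi_h(z)=\prod_{i=2}^n\phi(z_i/h^i)$. Let $\psi_h=\Phi_h$ if $l=0$, and $\psi_h=\Phi_h-\Phi_{h/2}$ otherwise. Then $\sum_h\psi_h=1$, and only $O(\log\lambda)$ terms are nonzero on $\{|z|\lesssim\lambda\}$. The symbol of $A_tP_\lambda$ is
\[
\int e^{-it\xi\cdot\gamma(s)}\chi(s)\beta(\xi/\lambda)\,ds .
\]
We insert the factors $\psi_h(z)\phi(z_1/Kh)$ and $\psi_h(z)(1-\phi(z_1/Kh))$, where $z=z(s,\xi)$.

Consider a factor of the second kind. On its support $|\xi\cdot\gamma'|\ge Kh$, while $|\xi\cdot\gamma^{(i)}|\lesssim h^i$ for every $i\ge2$. For $i>n$ this holds because $\lambda\le h^n$. So the $i$-th derivative of the amplitude in $s$ is $O(h^i)$, and for $1\le t\le2$ each integration by parts gains $K^{-1}$. Derivatives in $\xi$ produce integrals of the same form. Hence the kernel of this part is $O(\lambda^{-10}(1+|x|)^{-n-1})$, uniformly in $t$, and its contribution to \eqref{eq:goal} is acceptable.

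We split the factors of the first kind using the functions $a_c$. This leaves $\lessapprox1$ terms $\int_If_s(x-t\gamma(s))\,ds$, where
\[
f_s=a(s,D)f,\qquad a(s,\xi)=\chi(s)\beta(\xi/\lambda)\,\psi_h(z)\,\phi(z_1/Kh)\,a_c(z).
\]
Fix one term with $a\not\equiv0$, use the notation of Section~\ref{sec:orth} for it, and put $\rho:=\ell_{k_*}$. On the support of $a$,
\begin{equation}\label{eq:stationary}
|z_1|\le2Kh,\qquad\max_{2\le i\le n}h^{-i}|z_i|\simeq1 .
\end{equation}
When $h=\lambda^{1/n}$, the lower bound holds because $|z|\simeq\lambda$ and $|z_i|\ll\lambda$ for $i<n$. We draw four consequences from \eqref{eq:stationary}.

\begin{enumerate}
\item[(a)] We have $\rho\lesssim h^{-1}\lesssim K^2\rho$. This follows from $\Lambda(\rho)=1<\Lambda(K\rho)$ and the bound $|z_i-c_i|\ell^i\le\Lambda(\ell)/R$.

\item[(b)] As a function of $z$, the symbol $a(s,\cdot)$ obeys \eqref{eq:ac}. This is because $b_i\le h^i\Lambda(1/h)\lesssim Kh^i$ and $b_i\lesssim\lambda$. In particular $\|f_s\|_\infty\lesssim1$.

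\item[(c)] For each $\xi$, the set of $s$ with $(s,\xi)\in\operatorname{supp}a$ has measure $\lesssim K/h\lessapprox\rho$. This is Lemma~\ref{sublevel} with $u=\xi\cdot\gamma'$, $\ell=1/h$, $L\simeq h$ and $A\simeq K$. By Plancherel's theorem, $\int\|f_s\|_2^2\,ds\lessapprox\rho\|f\|_2^2$.

\item[(d)] If $k$ is good, then $j_k\ge2$. Indeed, if $j_k=1$, then \eqref{eq:dominant} gives $R^2\le\Lambda(\ell_k)\lesssim Kh\ell_k$, so $h\ell_k\ge1$. It also gives $\ell_k^i|z_i|\lesssim Kh\ell_k/R$ for $i\ge2$, which contradicts \eqref{eq:stationary}.
\end{enumerate}

\subsection{An $L^2$ estimate with wave envelopes}

For a dyadic interval $\sigma\subset I$ define the norm
\[
[\xi]_\sigma:=\max_{1\le i\le n}|\sigma|^i|\xi\cdot\gamma^{(i)}(s_\sigma)| .
\]
By \eqref{eq:taylor}, it changes by a bounded factor if $s_\sigma$ is replaced by another point of $\sigma$, or if $\sigma$ is replaced by its dyadic parent. We write $\xi$ for the first $n$ components of $\zeta\in\R^{n+1}$.

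\begin{lem}\label{envelope}
Let $L>0$ and $0\le k\le k_*$. For $\tau\in\D_k$ let $g_\tau\in L^2(\R^{n+1})$ have spectrum in $\{|\zeta\cdot\Gamma(s_\tau)|+[\xi]_\tau\le L\}$. Then
\[
\Big\|\sum_\tau g_\tau\Big\|_2^2\lesssim(\log\lambda)^2\max_{\ell_k\le\ell\le1}\sum_{|\sigma|=\ell}\Big\|T_\sigma\sum_{\tau\subset\sigma}g_\tau\Big\|_2^2 .
\]
Here $\sigma$ runs over dyadic intervals, and $T_\sigma$ is a Fourier multiplier in $x$ whose symbol is a bump function adapted to $[\,\cdot\,]_\sigma/L$.
\end{lem}

\begin{proof}
Let $S_\sigma$ have symbol $\prod_i\phi(|\sigma|^i\xi\cdot\gamma^{(i)}(s_\sigma)/L)$. Put $T_I=S_I$, and $T_\sigma=S_\sigma-S_{\hat\sigma}$ if $\sigma$ has dyadic parent $\hat\sigma$. Then $g_\tau=S_\tau g_\tau=\sum_{\sigma\supset\tau}T_\sigma g_\tau$. There are $O(\log\lambda)$ lengths $\ell$. So it suffices to show that, for fixed $\ell<1$, the functions $T_\sigma\sum_{\tau\subset\sigma}g_\tau$ have boundedly overlapping spectra.

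If $\zeta$ belongs to such a spectrum, then $[\xi]_\sigma\simeq L$, and $|\zeta\cdot\Gamma|\le L$ at some point of $\sigma$. Hence $|\zeta\cdot\Gamma|\lesssim L$ and $\max_{1\le i\le n}\ell^i|\zeta\cdot\Gamma^{(i)}|\gtrsim L$ on all of $\sigma$. By Lemma~\ref{sublevel}, for a given $\zeta$ this happens for $O(1)$ intervals $\sigma$.
\end{proof}

Our first use of the lemma is to bound the square function.

\begin{lem}\label{square}
We have $\big\|\int_I|F_s|^2\,ds\big\|^2_{L^2(\R^{n+1})}\lessapprox\rho^2\|f\|_2^2$.
\end{lem}

\begin{proof}
Put $g_\sigma=\int_\sigma|F_s|^2\,ds$. Since $b_i\le\rho^{-i}$, it follows from \eqref{eq:spec} and \eqref{eq:taylor} that Lemma~\ref{envelope} applies with $k=k_*$ and $L\simeq1$. By (c),
\[
\sum_{|\sigma|=\ell}\|T_\sigma g_\sigma\|_1\lesssim\|g_I\|_1\lessapprox\rho\|f\|_2^2 .
\]
It remains to prove that $\|T_\sigma g_\sigma\|_\infty\lessapprox\rho$.

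Consider the norms
\[
\|\xi\|_s:=\max_i\frac{|\xi\cdot\gamma^{(i)}(s)|}{b_i}=\sup_{0<\ell\le1}\ \max_i\frac{\ell^i|\xi\cdot\gamma^{(i)}(s)|}{\Lambda(\ell)},\qquad s\in\sigma .
\]
In the last supremum, the terms with $\ell\le|\sigma|$ are $O([\xi]_\sigma)$. By \eqref{eq:taylor}, those with $\ell\ge|\sigma|$ are independent of $s\in\sigma$ up to a bounded factor. So the norms $\max\{[\xi]_\sigma,\|\xi\|_s\}$, $s\in\sigma$, are mutually comparable. We make a linear change of the $x$-variable after which they are comparable to the Euclidean norm. This does not affect $L^\infty$ norms.

The spectrum of $|f_s|^2$ lies in $\{\|\xi\|_s\le1\}$. When $T_\sigma$ acts on $|f_s|^2$, we may thus multiply its symbol by a bump function adapted to $\|\cdot\|_s$ which equals $1$ on that set. The product is a bump function adapted to the Euclidean norm, so its kernel is $O((1+|y|)^{-2n})$. Also, \eqref{eq:taylor} gives $|\xi\cdot(\gamma(s)-\gamma(s_\sigma))|\lesssim[\xi]_\sigma$, so $\gamma(s)-\gamma(s_\sigma)=O(1)$ in the new coordinates. With $x_0=x-t\gamma(s_\sigma)$, the rapid decay of $\eta$ now yields
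\begin{equation}\label{eq:local}
|T_\sigma g_\sigma(x,t)|\lesssim\int_\sigma\int_{\R^n}|a(s,D)f(y)|^2(1+|y-x_0|)^{-2n}\,dy\,ds .
\end{equation}

By (b) and (c), the $L^2(\sigma)$-valued function $\xi\mapsto a(\cdot,\xi)$ and its derivatives up to order $n$ have norm $\lessapprox\rho^{1/2}$ in the new coordinates. By the Leibniz rule and duality, multiplication by this function maps the Sobolev space $W^{-n,2}$ to its $L^2(\sigma)$-valued analogue with norm $\lessapprox\rho^{1/2}$. By Plancherel's theorem, the right hand side of \eqref{eq:local} is therefore
\[
\lessapprox\rho\int|f(y)|^2(1+|y-x_0|)^{-2n}\,dy\lesssim\rho .\qedhere
\]
\end{proof}

\subsection{Iteration over scales}

Define
\[
E_k(m):=\Big\|\avg_{\tau\in\D_k}H_\tau^m\Big\|^2_{L^2(\R^{n+1})}.
\]
By \eqref{eq:holder} we always have $E_k(m)\le E_{k+1}(m)$. At good scales there is a gain.

\begin{lem}\label{step}
If $k$ is good and $2\le2m\le j_k$, then
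\[
E_k(m)\lesssim(\log\lambda)^2K^{-2m}E_{k+1}(m).
\]
\end{lem}

\begin{proof}
Let $\Psi\ge0$ be a Schwartz function on $\R^{n+1}$ with integral one and spectrum in the unit ball. For $\tau\in\D_k$ put
\[
g_\tau(Z):=|F_\tau(Z)|^{2m}\int Q_\tau\Big(Z-\sum_{i=0}^ny_iv_i(\tau)\Big)^{1-m}\Psi(y)\,dy .
\]
By \eqref{eq:temper}, $g_\tau\simeq H^m_\tau$. Both factors have spectrum in $\{|\zeta\cdot v_i(\tau)|\lesssim1\text{ for all }i\}$; for the first this follows from \eqref{eq:dominant} and \eqref{eq:taylor}. So Lemma~\ref{envelope} applies with $L\simeq\Lambda(\ell_k)$. We claim that for every dyadic $\sigma$ with $|\sigma|\ge\ell_k$,
\begin{equation}\label{eq:claim}
\Big\|T_\sigma\sum_{\tau\subset\sigma}g_\tau\Big\|_2\lesssim K^{-m}\Big\|\sum_{\tau\subset\sigma}\bar H^m_\tau\Big\|_2 .
\end{equation}
The functions $\bar H_\tau^m$ are nonnegative. So the squares of the norms on the right, summed over all $\sigma$ of a given length, total at most $\|\sum_\tau\bar H^m_\tau\|_2^2$. Thus \eqref{eq:claim} implies the lemma.

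\smallskip
\noindent\textbf{Case 1:} $|\sigma|\le K^n\ell_k$. We discard $T_\sigma$ and expand the square. For $\tau,\tilde\tau\subset\sigma$, apply Lemma~\ref{orth} with $\nu=2m$, with $m$ copies of each of $\tau$ and $\tilde\tau$, and with $\omega=(Q_\tau Q_{\tilde\tau})^{1-m}$. Together with \eqref{eq:holder} this gives
\[
\int H^m_\tau H^m_{\tilde\tau}\lesssim K^{-2m}\int\bar H^m_\tau\bar H^m_{\tilde\tau}.
\]
Summing over $\tau$ and $\tilde\tau$ proves \eqref{eq:claim}.

\smallskip
\noindent\textbf{Case 2:} $|\sigma|>K^n\ell_k$. Let $W$ be the function of integral one on $\R^n$ which is proportional to $(1+|u|)^{-n-1}$ at the point
\[
\Lambda(\ell_k)^{-1}\sum_{i=1}^nu_i|\sigma|^i\gamma^{(i)}(s_\sigma).
\]
The kernel of $T_\sigma$ is $O(W)$. Let $\tau\subset\sigma$ and $i\ge1$. Since $K^n\ell_k^i\le|\sigma|^i$, the vector $K^nv_i(\tau)$ has bounded $u$-coordinates by \eqref{eq:taylor}. So, for fixed $(x_0,t)$, the weight
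\[
\omega(x)=Q_\tau(x,t)^{1-m}W(x_0-x)
\]
is admissible in Lemma~\ref{orth} on $\R^n\times\{t\}$, with $\tau$ in the role of $\sigma$ and with $\nu=m<j_k$. Together with \eqref{eq:holder} this gives the pointwise bound
\[
|T_\sigma g_\tau|\lesssim H^m_\tau*W\lesssim K^{-m}\,\bar H^m_\tau*W ,
\]
where the convolutions are in $x$. The function $W$ is the same for all $\tau\subset\sigma$. Summing and applying Young's inequality proves \eqref{eq:claim}.
\end{proof}

\begin{prop}\label{weighted}
For $4\le r\le2n-4$,
\[
\lambda\int_{\R^{n+1}}|F_I|^r\,Q_I^{2-\frac r2}\lessapprox\rho^{\frac r2+2-n}\|f\|_2^2 .
\]
\end{prop}

\begin{proof}
We have $4\lfloor\frac{n-1}2\rfloor\ge2n-4$. So by H\"older's inequality it suffices to treat $r=4M$, where $M$ is an integer with $2\le2M\le n-1$. The integral is then $E_0(M)$. Put
\[
m_k:=\min\big\{M,\max\{1,\lfloor j_k/2\rfloor\}\big\}.
\]
This sequence is nonincreasing. Since $j_k\le n$ and $2M\le n-1$, it satisfies
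\[
2m_k\ge\min\{2M,j_k-1\}\ge2M-n+j_k .
\]
If $k$ is good, then $2m_k\le j_k$ by (d), and Lemma~\ref{step} applies with $m=m_k$. If $k$ is bad, its conclusion holds with an extra factor $K^n$. We iterate, lowering $m$ by \eqref{eq:mono} when necessary. There are $O(1/\eps)$ steps, so the constants and logarithms accumulate to a factor $\lessapprox1$. Using \eqref{eq:product} and $\rho=K^{-k_*}$, we get
\[
E_0(M)\lessapprox\prod_{k<k_*}K^{n-2M-j_k}\,E_{k_*}(1)\lesssim\lambda^{-1}\rho^{2M-n}E_{k_*}(1).
\]
Finally, $\avg_\tau|F_\tau|^2\le\int_I|F_s|^2\,ds$, so $E_{k_*}(1)\lessapprox\rho^2\|f\|_2^2$ by Lemma~\ref{square}.
\end{proof}

\subsection{Conclusion}

We have $\sup_tQ_I=\mathcal Mq$ with $q_s=|f_s|^2*w_s$. By (b) and (c), $\|q\|_\infty\lesssim1$ and $\|q\|_1\lessapprox\rho\|f\|_2^2$. The spectrum of $q_s$ lies in $\{|\xi|\le\lambda\}$. So Proposition~\ref{nikodym} gives
\begin{equation}\label{eq:supQ}
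\int(\mathcal Mq)^{n+1}\lessapprox\rho\|f\|_2^2 .
\end{equation}

Put $\vartheta=n/r_0=\frac{n+2}{2n-2}$. Since $n\ge5$, we have $0<\vartheta<1$ and $4<r_0<2n-4$. A direct computation shows that
\[
\vartheta\Big(\frac{r_0}2-2\Big)=(n+1)(1-\vartheta),\qquad\vartheta\Big(\frac{r_0}2+2-n\Big)+1-\vartheta=0 .
\]
By H\"older's inequality, Proposition~\ref{weighted} and \eqref{eq:supQ},
\begin{align*}
\int\Big(\lambda\int|F_I|^{r_0}\,dt\Big)^{\vartheta}dx
&\le\int\Big(\lambda\int|F_I|^{r_0}Q_I^{2-\frac{r_0}2}\,dt\Big)^\vartheta(\mathcal Mq)^{(n+1)(1-\vartheta)}\,dx\\
&\lessapprox\big(\rho^{\frac{r_0}2+2-n}\|f\|_2^2\big)^\vartheta\big(\rho\|f\|_2^2\big)^{1-\vartheta}=\|f\|_2^2 .
\end{align*}
Since $|\eta|\ge1$ on $[1,2]$, summing over the $\lessapprox1$ pairs $(h,c)$ proves \eqref{eq:goal}. This completes the proof of Theorem~\ref{mixed}, and with it the proof of Theorem~\ref{main}. \qed

\end{document}
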